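\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\abs}[1]{\left| #1 \right|}

\title[A short proof of generalized Powers averaging]{A short proof of
generalized Powers averaging for commutative crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Amrutam and Ursu that,
for a minimal action of a discrete group $G$ on a compact Hausdorff space $X$,
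simplicity of $C(X) \rtimes_\lambda G$ is equivalent to each form of the
generalized Powers averaging property. We represent the crossed product on the
orbit of a suitable mean on $G$, prove one norm inequality there, and apply it
twice. The proof uses no injective envelope, no universal boundary and no
earlier characterization of simplicity.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Averaging over conjugates has been a basic tool for proving simplicity ever
since Powers \cite{Powers} applied it to the reduced C*-algebra of the free
group. The converse, that simplicity forces such averages to exist, is usually
reached through a substantial amount of boundary theory. In this paper, we prove
it directly for crossed products $C(X) \rtimes_\lambda G$, using textbook facts
about convexity and amenability.

We start with some history. Kalantar and Kennedy \cite{KK} showed that
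$C^*_\lambda(G)$ is simple exactly when $G$ acts freely on its Furstenberg
boundary. From this, Haagerup \cite{Haagerup} and Kennedy \cite{Kennedy}
independently deduced that simplicity is equivalent to Powers' averaging
property. For crossed products, scalar averages are not enough, as the
irrational rotation algebras show. Amrutam and Ursu \cite{AU} found that the
right averages have coefficients in $C(X)$.

\begin{definition}[\cite{AU}]
Let a discrete group $G$ act on a compact Hausdorff space $X$. The set
$P_f(G,C(X))$ of finite \emph{generalized probability measures} consists of the
finite formal sums $\mu = \sum_i f_i s_i f_i$, where the $s_i \in G$ need not be
distinct, $0 \leq f_i \in C(X)$, and $\sum_i f_i^2 = 1$. Terms with $f_i = 0$
are discarded. For $a \in C(X) \rtimes_\lambda G$, put
\[
  \mu a = \sum_i f_i \lambda_{s_i} a \lambda_{s_i}^* f_i,
  \qquad
  D(a) = \overline{\{\mu a : \mu \in P_f(G,C(X))\}}^{\,\norm{\cdot}}.
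\]
\end{definition}

Write $\bE : C(X) \rtimes_\lambda G \to C(X)$ for the canonical conditional
expectation, and $P(X)$ for the Radon probability measures on $X$. The result we
prove is \cite[Theorem~1.2]{AU}. It is stated there for countable groups, but
countability will play no role here.

\begin{theorem}[Amrutam--Ursu]
\label{thm:main}
For a minimal action of a discrete group $G$ on a compact Hausdorff space $X$,
the following conditions are equivalent.
\begin{enumerate}
  \item $C(X) \rtimes_\lambda G$ is simple.
  \item The generalized Powers averaging property holds, that is, $0 \in D(a)$
  for every $a \in C(X) \rtimes_\lambda G$ with $\bE(a) = 0$.
  \item $\bE(a) \in D(a)$ for every $a \in C(X) \rtimes_\lambda G$.
  \item $\nu(\bE(a)) \in D(a)$ for every $a \in C(X) \rtimes_\lambda G$ and
  every $\nu \in P(X)$.
\end{enumerate}
\end{theorem}

The difficulty is to get from (1) to the other conditions. The proof in
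\cite{AU} takes place on the spectrum of Hamana's $G$-injective envelope of
$C(X)$ \cite{Hamana}. It quotes Kawabe's theorem that simplicity makes the
action on this space free \cite[Theorem~3.4]{Kawabe}, and Naghavi's theorem on
contracting its measures \cite[Theorem~3.2]{Naghavi}. It then averages states on
the crossed product, passes from states to arbitrary functionals, and returns to
the norm by duality. The later extensions to groupoids by Kennedy, Kim, Li, Raum
and Ursu \cite{KKLRU}, and to noncommutative coefficients by Amrutam, Khosravi
and Naghavi \cite{AKN}, also rest on injective envelopes. Both \cite{AU} and
\cite{AKN} mention an unpublished note of Ozawa covering non-minimal actions. We
have not seen that note and make no comparison with it.

Our proof uses a single representation $\pi$ of the crossed product on
$\ell^2(Z)$, where $Z$ is the orbit of a suitable mean on $G$ and carries the
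weak* topology. When the crossed product is simple, we show that
\begin{equation}
\label{eq:key}
  \inf_{\mu \in P_f(G,C(X))} \norm{\mu a} \leq \norm{P_U \pi(a) P_U}
  \tag{$*$}
\end{equation}
for every $a$ and every nonempty open $U \subseteq Z$, where $P_U$ is the
projection onto $\ell^2(U)$. Applied to $1 - \lambda_t$, this inequality shows
that the action on $Z$ is topologically free. Applied next to $a - \bE(a)(x)$,
it gives the averaging. Thus one estimate does the work of both Kawabe's theorem
and the duality argument, while a separation argument in $\R^k$ takes the place
of Naghavi's theorem.

The ingredients have well-known predecessors. Extreme points of minimal
invariant convex sets are the classical source of boundaries, due to Furstenberg
and Glasner \cite{Furstenberg, GlasnerBook}; for the version relative to $X$,
see \cite{GlasnerRIM, Naghavi}. The idea of deducing topological freeness from
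the quasi-regular representation of an amenable stabilizer comes from
Breuillard, Kalantar, Kennedy and Ozawa \cite[proof of Theorem~3.1]{BKKO}, which
is the earlier argument closest to ours. Lemma~\ref{lem:powers} is a form of
Powers' original estimate. For $X$ a point, Lemma~\ref{lem:concentration} is a
uniform form of strong proximality; compare \cite[Section~3]{BKKO} and
\cite{KRS}. Building generalized measures from partitions of unity,
Lemma~\ref{lem:convex}, and the implication $(2) \Rightarrow (1)$ all follow
\cite{AU}. Our contribution is the observation that one orbit of means suffices,
and that \eqref{eq:key} then yields both freeness and averaging.

\section{Two facts about generalized probability measures}

From now on, $G$ is a discrete group, $X$ is a nonempty minimal compact
Hausdorff $G$-space, and $A = C(X) \rtimes_\lambda G$. We write $A_0$ for the
dense $*$-subalgebra of finite sums $\sum_t f_t \lambda_t$, and identify scalars
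with multiples of the unit. The expectation $\bE$ is faithful and
$G$-equivariant \cite[Section~4.1]{BO}. For $\mu \in P_f(G,C(X))$, the map
$a \mapsto \mu a$ is unital and completely positive, commutes with $\bE$, and
maps each ideal of $A$ into itself.

The first fact reduces conditions (3) and (4) to a statement about scalars.

\begin{lemma}
\label{lem:convex}
Let $a \in A$, and suppose that $D(a)$ contains a set $S \subseteq \C$. Then
$D(a)$ contains every $f \in C(X)$ with values in the convex hull of $S$.
\end{lemma}

\begin{proof}
If $(\varphi_j)$ is a finite partition of unity on $X$ and $b_j \in D(a)$, then
$\sum_j \varphi_j^{1/2} b_j \varphi_j^{1/2} \in D(a)$. Indeed, when
$b_j = \mu_j a$, we multiply the coefficients of $\mu_j$ by $\varphi_j^{1/2}$
and add the resulting formal sums, and the general case follows by continuity.
Taking the $\varphi_j$ constant shows that $D(a)$ is convex, so it contains
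every value of $f$. Given $\varepsilon > 0$, choose $(\varphi_j)$ and points
$x_j$ with $\abs{f - f(x_j)} < \varepsilon$ on the support of $\varphi_j$. Then
$\sum_j f(x_j) \varphi_j$ belongs to $D(a)$ and is within $\varepsilon$ of $f$.
\end{proof}

The second fact compares an average of an operator with a corner of it.

\begin{lemma}
\label{lem:powers}
Let $V_1, \dots, V_k$ be operators on a Hilbert space $\mathcal{H}$ with
$\sum_i V_i V_i^* = 1$, and put $\Phi(T) = \sum_i V_i T V_i^*$. For every
$T \in B(\mathcal{H})$ and every projection $P \in B(\mathcal{H})$,
\[
  \norm{\Phi(T)} \leq \norm{PTP} + 2 \norm{T} \norm{\Phi(1-P)}^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $Q = 1-P$, and let $V : \mathcal{H} \otimes \C^k \to \mathcal{H}$ be the row
$[V_1 \ \cdots \ V_k]$. Then $\Phi(T) = V (T \otimes 1) V^*$, $\norm{V} \leq 1$,
and
\[
  \norm{V (Q \otimes 1)} = \norm{(Q \otimes 1) V^*} = \norm{\Phi(Q)}^{1/2}.
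\]
Now apply $\Phi$ to $T = PTP + QT + PTQ$ and estimate each term.
\end{proof}

\section{Proof of the averaging theorem}

In this section, we construct $Z$ and $\pi$, establish \eqref{eq:key}, and
deduce Theorem~\ref{thm:main}. Besides the Hahn--Banach and Krein--Milman
theorems, we use two standard results.
\begin{itemize}
  \item \emph{Milman's theorem} \cite[Theorem~3.25]{Rudin}. If $C$ is a closed
  subset of a compact convex set in a locally convex space, then $C$ contains
  every extreme point of its closed convex hull.
  \item \emph{Reiter's condition} \cite[Theorem~2.6.8]{BO}. If a discrete group
  $H$ has a left invariant mean, then there is a net of unit vectors
  $\xi_\alpha \in \ell^2(H)$ with
  $\norm{\lambda_t \xi_\alpha - \xi_\alpha} \to 0$ for all $t \in H$.
\end{itemize}

Let $M$ be the set of means on $G$, that is, of states on $\ell^\infty(G)$. It
is convex and weak* compact, and $G$ acts on it by left translation. Fix
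$x_0 \in X$, and define a continuous, affine, $G$-equivariant map
\[
  r : M \to P(X), \qquad r(n)(f) = n\bigl(g \mapsto f(g x_0)\bigr).
\]
Consider the closed convex $G$-invariant subsets of $M$ that meet
$r^{-1}(\delta_{x_0})$. The set $M$ is one of them, since it contains evaluation
at $e$. By compactness and Zorn's lemma, there is a minimal one, which we call
$K$. For $x \in X$, put
\[
  K_x = \{ n \in K : r(n) = \delta_x \}.
\]
Each $K_x$ is a closed face of $K$. It is nonempty because $X$ is minimal and
$r(K)$ is a closed invariant set containing $\delta_{x_0}$. In particular,
$K_{x_0}$ contains an extreme point $m$ of $K$. Let
\[
  Z = Gm \subseteq K,
\]
with the relative weak* topology. Every point of $Z$ is extreme in $K$. The
formula $r(z) = \delta_{p(z)}$ defines a continuous equivariant map
$p : Z \to X$, namely $p(gm) = g x_0$, and its range is dense.

We write $\one_U$ for the indicator function of a set $U$, and $\one_z$ for that
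of a point $z$.

\begin{lemma}
\label{lem:representation}
There is a unital $*$-representation $\pi$ of $A$ on $\ell^2(Z)$ with
\[
  \pi(f \lambda_t) \one_z = f(p(tz)) \one_{tz}
  \qquad (f \in C(X),\ t \in G,\ z \in Z).
\]
\end{lemma}

\begin{proof}
Since $p$ is equivariant, the formula defines a $*$-representation of $A_0$. We
must show that it is bounded for the reduced norm.

Let $H$ be the stabilizer of $m$. It fixes $x_0 = p(m)$. A choice of
representatives for the cosets $Hg$ gives a unital $H$-equivariant embedding
$\ell^\infty(H) \to \ell^\infty(G)$, along which $m$ restricts to an invariant
mean on $H$. Take $\xi_\alpha \in \ell^2(H) \subseteq \ell^2(G)$ as in Reiter's
condition. Let $\rho$ be the regular representation of $A$ on $\ell^2(G)$ at
$x_0$, given by $\rho(f \lambda_t) \one_g = f(t g x_0) \one_{tg}$. As
$\xi_\alpha$ is supported on $H$,
\[
  \langle \rho(f \lambda_t) \xi_\alpha, \xi_\alpha \rangle
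  = f(x_0) \langle \lambda_t \xi_\alpha, \xi_\alpha \rangle
  \longrightarrow f(x_0) \one_H(t)
  = \langle \pi(f \lambda_t) \one_m, \one_m \rangle.
\]
By linearity, $\norm{\rho(b) \xi_\alpha} \to \norm{\pi(b) \one_m}$ for every
$b \in A_0$. Hence, for $a, b \in A_0$,
\[
  \norm{\pi(a) \pi(b) \one_m}
  = \lim_\alpha \norm{\rho(a) \rho(b) \xi_\alpha}
  \leq \norm{a} \norm{\pi(b) \one_m}.
\]
The vectors $\pi(b) \one_m$ are dense in $\ell^2(Z)$, so
$\norm{\pi(a)} \leq \norm{a}$.
\end{proof}

The next lemma says that the complement of a nonempty open subset of $Z$ can be
averaged away uniformly. It is the only place where we use that $K$ is minimal
and that $m$ is extreme.

\begin{lemma}
\label{lem:concentration}
Let $U \subseteq Z$ be nonempty and open, and let $\varepsilon > 0$. There is
$\mu = \sum_i f_i s_i f_i \in P_f(G,C(X))$ such that
\[
  \sum_i f_i(p(z))^2 \, \one_{Z \setminus U}(s_i^{-1} z) < \varepsilon
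  \qquad \text{for all } z \in Z.
\]
\end{lemma}

\begin{proof}
We first dominate $\one_{Z \setminus U}$ by an affine function. Write
$U = W \cap Z$ with $W$ open in $K$, and pick $u \in U$. Since $u$ is extreme in
$K$, Milman's theorem shows that it lies outside the closed convex hull of
$K \setminus W$. By Hahn--Banach, there is a continuous affine function
$h : K \to \R$ with $h(u) < 1$ and $h \geq 1$ on $K \setminus W$. Replacing $h$
by $(h - \beta)/(1 - \beta)$, where $\beta = \min_K h < 1$, we obtain
\[
  \min_K h = 0, \qquad h|_Z \geq \one_{Z \setminus U}.
\]

Next, fix $x \in X$. We average $h$ so that it becomes small on $K_x$. Let
$n \in K_x$, and let $L \subseteq K$ be the closed convex hull of $Gn$. The set
$r(L)$ is closed, invariant and contains $\delta_x$, so it contains
$\delta_{x_0}$. Minimality of $K$ gives $L = K$, and therefore
$\inf_{s \in G} h(s^{-1} n) = \min_K h = 0$. By compactness of $K_x$, there are
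thus $s_1, \dots, s_k \in G$ for which the compact convex set
\[
  C = \bigl\{ (h(s_1^{-1} n), \dots, h(s_k^{-1} n)) : n \in K_x \bigr\}
  \subseteq \R^k
\]
is disjoint from $[\varepsilon, \infty)^k$. Choose $c \in \R^k$ with
\[
  \max_{v \in C} \langle c, v \rangle
  < \inf_{v \in [\varepsilon,\infty)^k} \langle c, v \rangle.
\]
Then $c$ is nonzero and has nonnegative entries, so we may assume that
$\sum_l c_l = 1$. The right-hand side is now $\varepsilon$. In other words, the
function on $K$ given by
\[
  h_x(n) = \sum_l c_l \, h(s_l^{-1} n)
\]
is less than $\varepsilon$ on $K_x$.

Finally, we patch these averages together. The set
$N_x = \{ n \in K : h_x(n) \geq \varepsilon \}$ is compact and misses $K_x$.
Hence $O_x = \{ y \in X : \delta_y \notin r(N_x) \}$ is an open neighbourhood of
$x$, and $h_x(z) < \varepsilon$ whenever $z \in Z$ and $p(z) \in O_x$. Take a
finite subcover $(O_{x_j})$ of $X$ and a partition of unity $(\varphi_j)$
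subordinate to it. Write $h_{x_j}(n) = \sum_l c_{jl} h(s_{jl}^{-1} n)$, and put
$f_{jl} = (c_{jl} \varphi_j)^{1/2}$. Then $\sum_{j,l} f_{jl}^2 = 1$, and for
every $z \in Z$,
\[
  \sum_{j,l} f_{jl}(p(z))^2 \, \one_{Z \setminus U}(s_{jl}^{-1} z)
  \leq \sum_j \varphi_j(p(z)) \, h_{x_j}(z) < \varepsilon. \qedhere
\]
\end{proof}

Simplicity now enters, and only to make $\pi$ isometric.

\begin{prop}
\label{prop:key}
If $A$ is simple, then \eqref{eq:key} holds for every $a \in A$ and every
nonempty open $U \subseteq Z$.
\end{prop}

\begin{proof}
Given $\varepsilon > 0$, take $\mu = \sum_i f_i s_i f_i$ from
Lemma~\ref{lem:concentration}, and define $\Phi$ as in Lemma~\ref{lem:powers}
with $V_i = \pi(f_i \lambda_{s_i})$. Then $\Phi(\pi(a)) = \pi(\mu a)$. The
operator $\Phi(1 - P_U)$ is diagonal, and its entry at $z$ is the sum estimated
in Lemma~\ref{lem:concentration}, so its norm is at most $\varepsilon$. Since
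$A$ is simple, $\pi$ is injective and hence isometric. Therefore
\[
  \norm{\mu a} = \norm{\Phi(\pi(a))}
  \leq \norm{P_U \pi(a) P_U} + 2 \norm{a} \sqrt{\varepsilon}. \qedhere
\]
\end{proof}

It remains to apply this inequality twice.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
$(1) \Rightarrow (3), (4)$. Let $t \neq e$, and let $U \subseteq Z$ be nonempty
and open. For every $\mu$ we have $\bE(\mu(1 - \lambda_t)) = 1$, and so
$\norm{\mu(1 - \lambda_t)} \geq 1$. By \eqref{eq:key},
$P_U \pi(1 - \lambda_t) P_U \neq 0$, so $t$ moves some point of $U$. Since $Z$
is Hausdorff, $U$ contains a nonempty open set $U'$ with
$tU' \cap U' = \emptyset$.

Now let $a \in A$, $x \in X$ and $\varepsilon > 0$, and put $c = \bE(a)(x)$.
Choose a finite set $F \subseteq G \setminus \{e\}$ and an element
$b = \sum_{t \in F} f_t \lambda_t$ with $\norm{a - \bE(a) - b} < \varepsilon$.
The set
\[
  \{ z \in Z : \abs{\bE(a)(p(z)) - c} < \varepsilon \}
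\]
is open, and it is nonempty because $p$ has dense range. Shrinking it as above,
once for each element of $F$, we find a nonempty open subset $U$ with
$tU \cap U = \emptyset$ for all $t \in F$. Then
\[
  P_U \pi(b) P_U = 0, \qquad \norm{P_U \pi(\bE(a) - c) P_U} \leq \varepsilon.
\]
Since $\mu(a - c) = \mu a - c$, the inequality \eqref{eq:key} gives
\[
  \inf_\mu \norm{\mu a - c} \leq \norm{P_U \pi(a - c) P_U} \leq 2 \varepsilon.
\]
Thus $D(a)$ contains the range $S$ of $\bE(a)$. The convex hull of the compact
set $S \subseteq \C$ is closed, so it contains $\nu(\bE(a))$ for every
$\nu \in P(X)$. By Lemma~\ref{lem:convex}, both $\bE(a)$ and $\nu(\bE(a))$
belong to $D(a)$.

$(3) \Rightarrow (2)$ and $(4) \Rightarrow (2)$. Specialize to $\bE(a) = 0$.

$(2) \Rightarrow (1)$. Let $J$ be a nonzero closed ideal of $A$, and let
$a \in J$ be positive and nonzero. Then $\bE(a)$ is positive and nonzero. By
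minimality and compactness of $X$, some finite sum of translates of $\bE(a)$ is
strictly positive. Replacing $a$ by a multiple of the corresponding sum of
conjugates $\lambda_s a \lambda_s^*$, we may assume that $\bE(a) \geq 1$. By
(2), there is $\mu$ with $\norm{\mu(a - \bE(a))} \leq 1/2$. Then
\[
  \mu a = \mu \bE(a) + \mu(a - \bE(a)) \geq 1/2,
\]
so $\mu a$ is an invertible element of $J$, and $J = A$.
\end{proof}

\end{document}
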